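\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\PI}{\mathsf{Pi}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\happly}{\mathsf{happly}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\id}{\mathrm{id}}
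\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\md}{\mathord{\bigcirc}}

\begin{document}

\title[Propositional and judgmental computation rules]{Morita equivalence of propositional and judgmental computation rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dependent type theory with propositional computation rules is Morita equivalent to the same theory with judgmental ones.
The theory may have identity types, $\Pi$-types with function extensionality, $\Sigma$-types, inductive families, pushouts, truncations, a hierarchy of Tarski universes, and axioms such as univalence.
Neither uniqueness of identity proofs nor confluence is assumed.
We also compare identity types with the interval type, and we give two counterexamples which show that our hypotheses are needed.
\end{abstract}

\maketitle

\section{Introduction}

A computation rule can be imposed as a judgmental equality, or it can be witnessed by a term of an identity type.
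Judgmental rules make a theory easier to use, while propositional rules give it more models.
For example, the path types of cubical type theory \cite{cchm} satisfy the computation rule of the eliminator $J$ only propositionally.
One would like to know that the choice does not affect what the theory can express and prove.

Isaev \cite{isaev} made this question precise through the notion of a Morita equivalence, and listed six equivalences that he expected to hold.
He proved the first of them, between a contractible type and the unit type, over confluent theories with an interval type that satisfy some further syntactic conditions \cite[Section~6.2]{isaev}.
The second is the general statement that the judgmental computation rules of identity types and inductive types can be replaced with propositional ones.
For $J$, this question was also raised in \cite{weak-j}.

The known answers restrict the higher structure of types.
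Hofmann \cite{hofmann} showed that equality reflection is conservative over uniqueness of identity proofs (UIP) and function extensionality, and Kapulkin and Li \cite{kap-li} strengthened this to a Morita equivalence.
Versions for theories with propositional computation rules and UIP are due to Winterhalter \cite{winterhalter} and Bocquet \cite{bocquet-coh}.
Spadetto \cite{spadetto} does not assume UIP, but treats only judgments that essentially concern sets.
Without such restrictions, Bocquet \cite{bocquet-coh,bocquet-towards} reduced the problem to properties of freely generated higher congruences, which were left open.

In this paper we solve the problem for the usual type formers of homotopy type theory.
Our main result, Theorem~\ref{thm:main}, shows that each of the following changes, and any combination of them, is a Morita equivalence:
\begin{itemize}
\item making the computation rule of $J$ judgmental;
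\item doing the same for $\Pi$-types, $\Sigma$-types, sums, natural numbers, $W$-types and other inductive families, and for the point constructors of pushouts and truncations;
\item adding the $\eta$-rules for $\Pi$-types, $\Sigma$-types, and the unit type, or turning a contractible type into the unit type;
\item replacing Tarski universes that are closed under type formers up to equivalence with universes that are closed under them judgmentally.
\end{itemize}
For these theories, this proves the first, second, and fourth of Isaev's equivalences, and the third in the case of universes.
Theorem~\ref{thm:interval} proves the sixth, between identity types and the interval type, for the basic theory of the interval.

There are two hypotheses: $\Pi$-types, if present, satisfy function extensionality, and in their absence $J$ is the based (Paulin-Mohring) eliminator.
We show that the theorem fails if either is dropped.
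In particular, it fails for the bare theory of unbased identity types.
The metatheory is ZFC with a proper class of inaccessible cardinals.

The proof takes place in simplicial presheaves on a model.
We nullify the presheaves of based paths, which turns the set of terms of each type into a space.
The spaces obtained in this way form a second model, in which all computation rules can be made strict, and a logical relation connects the two models.
We carry this out over the collage of a model and its strict reflection, in such a way that the relation is strict wherever the given model is.

Several ingredients come from earlier work.
Simplicial presheaves are used for strictification in \cite{kap-szum,nguyen-uemura} and in the recent proofs of the internal language conjecture \cite{maruyama,petrowitsch}; the type theories considered there have judgmental computation rules.
Our second model is analogous to Bocquet's strict Rezk completion \cite{bocquet-rezk}.
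Span models are used to compare models and theories in \cite{kap-lum,cavallo-sattler}, and we borrow the use of an open subtopos from \cite{sterling}.
Our strictification of inductive types extends Swan's construction of identity types from path types \cite{swan}, \cite[Section~9.1]{cchm}.

Section~\ref{sec:theories} defines the theories and states the main theorem.
Section~\ref{sec:presheaves} collects facts about simplicial presheaves.
In section~\ref{sec:completion}, we construct the completion of a model and the logical relation, and in section~\ref{sec:formers}, we interpret the type formers in them.
Section~\ref{sec:morita} contains the proof of the main theorem, the comparison with the interval type, and the counterexamples.
Section~\ref{sec:conclusion} lists what remains open.

\section{Weak and strict theories}
\label{sec:theories}

In this section we describe the theories to which our results apply.
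We write $\equiv$ for judgmental, or strict, equality.

\subsection{Theories and their models}

We present theories in second-order form, as in \cite{uemura,bocquet-towards}.
\emph{Sorts} are generated by the grammar
\[ S ::= \Ty \mid \Tm(A) \mid 1 \mid \textstyle\sum_{s : S} S'(s) \mid \prod_{x : \Tm(A)} S(x), \]
where $A$ is an expression of sort $\Ty$.
A \emph{telescope} is an iterated sum of sorts $\Tm(A)$.
A \emph{theory} consists of operations $(p : P) \to S(p)$, where $P$ is a closed sort, and of equations between expressions.

A \emph{family} in a presheaf topos is a map $\Tm \to \Ty$.
Sorts are interpreted in a family by the dependent sums and products of the topos.
A \emph{$T$-structure} on the family assigns a section to each operation of $T$ so that the equations hold.
A \emph{model} of $T$ is a contextual category with a $T$-structure on its presheaves of terms and types.
These are the models of the algebraic dependent type theory, in the sense of \cite{isaev}, whose function symbols are the components of the operations, each defined exactly on arguments of the prescribed sort.

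Every family $F$ with a $T$-structure gives a model $\langle F \rangle$.
Its empty context denotes the terminal object, a type in a context denoting $\Gamma$ is a map $\Gamma \to \Ty$, a term is a lift to $\Tm$, and contexts are extended by pullback.
A functor that preserves finite limits, dependent products, the family, and its structure induces a morphism of these models.

We recall some definitions from \cite[Section~2]{isaev}.
A morphism of models $i : X \to N$ is a \emph{trivial fibration} if every type over $i(\Gamma)$ is the image of a type over $\Gamma$ and every term of $i(A)$ is the image of a term of $A$.
It is a \emph{weak equivalence} if this holds up to an equivalence of types and up to a term of the identity type, respectively.
A model is \emph{cofibrant} if maps out of it lift along trivial fibrations; freely generated models are cofibrant.
A morphism of theories $f : T \to T'$ is a \emph{Morita equivalence} if the unit $X \to f^* f_! X$ is a weak equivalence for every cofibrant model $X$ of $T$.

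\subsection{Standard theories}

Our theories are assembled from the following \emph{items}.
An item consists of operations without equations.
It may also come with \emph{rules}, which are equations that we can choose to impose.

\emph{Inductive types.}
An inductive type is specified by a closed sort $P$ of parameters and, over it, a telescope $\Delta$ of indices and finitely many constructors.
It determines three sorts $H$, $M$, and $S$, each depending on the previous ones.
The sort $H$ consists of a family $I : \Delta \to \Ty$ and, for each constructor, a function
\[ c : \textstyle\prod_{\theta : \Theta} \prod_{t : \Tm(\PI(B,\, x.\, I(\delta')))} \Tm(I(\delta)). \]
Here $\Theta$ is a telescope, the type $B$ and the index $\delta$ depend on $\theta$, the index $\delta'$ depends on $\theta$ and $x$, and none of these mentions $I$.
We display one recursive argument $t$, but any finite number is allowed.
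A recursive argument may also have the form $t : \Tm(I(\delta'))$, which does not require $\Pi$-types.
Omitting indices, the sort $M$ consists of a motive $C : \Tm(I) \to \Ty$ and of methods
\[ m : \textstyle\prod_{\theta,t} \Tm(\PI(B,\, x.\, C(\app(t,x)))) \to \Tm(C(c(\theta,t))). \]
The sort $S$ consists of $f : \prod_i \Tm(C(i))$ and of paths
\[ \beta : \textstyle\prod_{\theta,t} \Tm\big(\Id\big(f(c(\theta,t)),\ m(\theta,t,\lambda x.\, f(\app(t,x)))\big)\big). \]
The operations are $h : (p : P) \to H(p)$ and $s : (p : P,\ \mu : M(p,h(p))) \to S(p,h(p),\mu)$.
The \emph{computation rule} says that the endpoints of each $\beta(\theta,t)$ are judgmentally equal and that $\beta(\theta,t) \equiv \refl$.

This covers the empty and unit types, $\Sigma$-types, sums, natural numbers, and $W$-types.
The unit type and $\Sigma$-types also have an \emph{$\eta$-rule}, which says that the eliminator applied to the method $g \circ c$ is $g$.
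Given the computation rule, it is equivalent to $c$ being invertible, so it yields the presentation by projections.

\emph{Identity types.}
These are inductive types with one constructor $\refl$, and their sort $S$ refers to the operation $\Id$ introduced by $h$.
The \emph{based} version has $P = (A, a : \Tm(A))$ and $\Delta = \Tm(A)$.
The \emph{unbased} version has $P = (A)$ and $\Delta = \Tm(A) \times \Tm(A)$.
We denote the eliminator by $J$.

\emph{Pushouts and truncations.}
These are inductive types with extra components in $H$, $M$, and $S$.
For the pushout of $g : \Tm(D) \to \Tm(A)$ and $g' : \Tm(D) \to \Tm(B)$, we start from $A + B$.
To $H$ we add paths $\mathsf{glue}(d)$ from $\mathsf{inl}(g d)$ to $\mathsf{inr}(g' d)$.
To $M$ we add dependent paths $m'(d)$ over $\mathsf{glue}(d)$ between the values of the two methods.
To $S$ we add paths between $m'(d)$ and the transport of $\mathsf{apd}_f(\mathsf{glue}(d))$ along the two paths $\beta$.
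For the propositional truncation, we start from one constructor $\Tm(A) \to \Tm(I)$.
To $H$ we add paths between any two terms of $I$, and to $M$ paths between any two terms of each $C(i)$.
In both cases the computation rule concerns only the point constructors, as in \cite{hott}.

\emph{$\Pi$-types.}
We have the usual operations $\PI$, $\app$, and $\lambda$, and paths $\beta$ from $\app(\lambda b, x)$ to $b(x)$.
For a path $p$ from $f$ to $g$, let $\happly(p,x)$ be $\ap_{\app(-,x)}(p)$.
For each family $v$ of paths from $\app(f,x)$ to $\app(g,x)$, we have a path $\ext(v)$ from $f$ to $g$ and paths $\epsilon$ from $\happly(\ext(v),x)$ to $v(x)$.
The computation rule is $\app(\lambda b,x) \equiv b(x)$ together with $\beta \equiv \refl$.
The $\eta$-rule is $\lambda x.\,\app(f,x) \equiv f$.

\emph{A contractible type.}
We have a type $\mathsf{C}$, a term $\mathsf{c}$ of it, and paths $\mathsf{eq}(x)$ from $\mathsf{c}$ to $x$.
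The rule is $x \equiv \mathsf{c}$ together with $\mathsf{eq}(x) \equiv \refl$.

\emph{Universes and codes.}
The $n$-th universe consists of $\U^n : \Ty$ and $\El^n : \Tm(\U^n) \to \Ty$.
The types \emph{of level $n$} are generated as follows: $\El^k(a)$ for $k \leq n$; $\U^k$ for $k < n$; $\mathsf{C}$; $\PI(A,B)$ for $A$ and $B$ of level $n$; and instances of inductive types in which all the types in $\Delta$, $\Theta$, and $B$ have level $n$.
Let $\Eq(A,B)$ be the sort of maps $\Tm(A) \to \Tm(B)$ with a left and a right homotopy inverse, and let $\iota : \Eq(A,A)$ consist of identity maps and $\refl$.
Given a closed telescope $\Theta$ and a type $D(\theta)$ of level $n$, a \emph{code} for $D$ is an operation
\[ (d,q) : \textstyle\prod_{\theta : \Theta} \sum_{a : \Tm(\U^n)} \Eq(\El^n(a), D(\theta)). \]
Its rule is $\El^n(d(\theta)) \equiv D(\theta)$ together with $q(\theta) \equiv \iota$.
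For example, the code for $\Pi$-types has $\Theta = (a : \U^n,\ b : \PI(\El^n(a), \U^n))$.
The choices $D = \U^{n-1}$ and $D(a) = \El^{n-1}(a)$ make the universes into a hierarchy.

\emph{Axioms.}
An axiom is either a constant of a closed sort, such as univalence of $\U^n$, or an operation $(p : P) \to \Tm(A(p))$, where the preceding items provide a path between two variables of type $A(p)$.

\begin{defn}
A \emph{standard theory} $T$ is a finite or infinite sequence of items, each expressed in terms of the preceding ones.
The first item must be identity types, and if these are unbased, then $T$ must contain $\Pi$-types.
A set $E$ of rules of $T$ is \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item If $E$ contains an $\eta$-rule, then it contains the corresponding computation rule.
\item If $E$ contains the computation rule of an inductive type with a recursive argument of a $\Pi$-type, then it contains the computation rule of $\Pi$-types.
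\end{enumerate}
We write $T_E$ for $T$ with the rules in $E$ imposed.
\end{defn}

Thus $T_\varnothing$ has no equations.
If all rules are imposed, then the operations $\beta$ and $q$ become redundant and we obtain ordinary intensional type theory.

\begin{thm}\label{thm:main}
Let $T$ be a standard theory and let $E \subseteq E'$ be admissible sets of rules.
Then $T_E \to T_{E'}$ is a Morita equivalence.
\end{thm}

The condition on unbased identity types is used only in the following well-known fact.

\begin{lem}\label{lem:based}
In every standard theory, the based eliminator and its path $\beta$ are definable.
\end{lem}
\begin{proof}
Assume that we have the unbased eliminator and $\Pi$-types.
The eliminator gives $\ap$ and inverses of paths.
The motive $\PI(C(x),C(y))$ gives transport $\tr_p$, and hence concatenation of paths.
The two paths $\beta$ show that $\tr_\refl$ is homotopic to the identity.
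The unit laws follow, and elimination of $p$ into $\PI(C(y),\, c.\,\Id(\tr_p(\tr_{p^{-1}}(c)),c))$ shows that every transport has a homotopy section.

Let $C(b,q)$ be a motive based at $a$.
Eliminate $q : \Id(x,y)$ into the type of functions that take $p : \Id(a,x)$ and an element of $C(x,p)$ to an element of $C(y,p \cdot q)$, using transport along a unit law as the method.
Setting $x \equiv a$ and $p \equiv \refl$ and transporting along the other unit law, we get maps $C(a,\refl) \to C(b,q)$.
For $q \equiv \refl$ this map is homotopic to a composite of two transports, so it has a homotopy section.
Precomposition with this section gives the based eliminator together with $\beta$.
\end{proof}

\section{Simplicial presheaves}
\label{sec:presheaves}

In this section we describe the setting of the proof and show how to strictify inductive types in it.
Let $K$ be a small category with a terminal object.
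Let $\E$ be the topos of simplicial presheaves on $K$ with the injective model structure, whose cofibrations are the monomorphisms and whose weak equivalences are objectwise.

\subsection{Spaces and universes}

We call a fibration a \emph{space} over its codomain, and keep the word ``type'' for the theory under study.
By \cite{shulman}, $\E$ is a type-theoretic model topos.
Hence spaces interpret homotopy type theory with $\Sigma$-types, $\Pi$-types, function extensionality, sums, pushouts, and localizations \cite[Theorem~6.3]{shulman}.
Dependent sums and products of spaces are those of the topos.
We reason about spaces as in \cite{hott}, and write $x = y$ for the space of paths, computed by cotensoring with $\Delta^1$.
Strict equality in the topos is still written $\equiv$.
All statements are made over an arbitrary base, which we usually suppress.

We will use three elementary facts.
\begin{itemize}
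\item Every map of discrete presheaves is a fibration, since $\pi_0$ inverts weak equivalences.
\item The image of a fibration is objectwise a union of components, so its inclusion is a pullback of a map of discrete presheaves.
This image is the propositional truncation.
Thus a space is \emph{merely} inhabited if and only if its projection is an epimorphism, and a homotopy invariant property defines a subobject which is again a space.
\item A contractible space is a trivial fibration.
So a section of it over a subobject of the base extends to the whole base.
Equivalently, it has an operation that extends partial elements to elements.
\end{itemize}

\begin{lem}\label{lem:whitehead}
Let $S$ be a space over $B$.
Suppose that every $S(b)$ is merely inhabited and that every path space of $S(b)$ is merely equivalent to $S(b')$ for some $b'$.
Then every $S(b)$ is contractible.
\end{lem}
\begin{proof}
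Evaluate at an object of $K$.
We get a Kan fibration whose fibers are nonempty and in which every path space of a fiber is equivalent to a fiber.
By induction on $n$, all fibers are $n$-connected.
Hence $S \to B$ is an objectwise weak equivalence.
\end{proof}

A map is \emph{$\mu$-small} if its fibers over simplices have cardinality less than $\mu$.
If $\mu$ is inaccessible and larger than $K$, then the subobject classifier $\Omega$ is $\mu$-small, and $\mu$-small maps are closed under dependent sums and products, subobjects, path spaces, and indexed $W$-types.

\begin{lem}\label{lem:universes}
Above any cardinal there are inaccessible cardinals $\kappa_0 < \kappa_1 < \ldots < \kappa$ and a fibrant univalent universe $V$ of $\kappa$-small spaces with the following property.
The largest subobject $V^n \subseteq V$ over which the universal space is $\kappa_n$-small is fibrant, univalent, and $\kappa_{n+1}$-small.
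\end{lem}
\begin{proof}
For a large inaccessible $\mu$, let $Q_\mu$ be the Hofmann--Streicher classifier of presheaves whose values are cardinals below $\mu$.
To classify a $\mu$-small map by $Q_\mu$ is to choose a bijection from each fiber to its cardinal.
Hence classifying maps extend along monomorphisms.

The fibrations of a type-theoretic model topos are the maps that admit an $\mathbb{F}$-structure, for some locally representable and relatively acyclic notion of fibred structure $\mathbb{F}$.
Let $V_\mu \to Q_\mu$ represent $\mathbb{F}$-structures on the universal map.
Then $V_\mu$ is a universe for $\mu$-small $\mathbb{F}$-algebras in the sense of \cite[Section~5]{shulman}.
For large $\mu$, the universe of this kind constructed in \cite[Theorem~5.22]{shulman} is fibrant and univalent.
So is $V_\mu$, since any two such universes are joined by a span of trivial fibrations compatible with the universal maps.

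For $\mu' < \mu$, the preimage of $Q_{\mu'}$ in $V_\mu$ is $V_{\mu'}$, and this is the largest subobject over which the universal map is $\mu'$-small.
It remains to take $\kappa_{n+1}$ larger than $V_{\kappa_n}$ and $\kappa$ larger than all $\kappa_n$.
\end{proof}

We abbreviate ``$\kappa_n$-small'' to \emph{$n$-small}.
We identify a $\kappa$-small space with a chosen classifying map.
This map lands in $V^n$ over every subobject of the base over which the space is $n$-small.

\subsection{Algebras}

A \emph{container} consists of a space of indices, a space of shapes $s$, and spaces of positions $x$ of each shape, together with indices $\delta(s)$ and $\delta'(s,x)$.
An \emph{algebra} is a family of spaces $I(j)$ over the indices with a map $\alpha$ that sends a shape $s$ and $t : \prod_x I(\delta'(s,x))$ to an element of $I(\delta(s))$.
A \emph{displayed algebra} over it is a family of spaces $C(i)$, for $i : I(j)$, with maps $\gamma(s,t) : \prod_x C(t x) \to C(\alpha(s,t))$.
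Its space of \emph{sections} is
\[ \Sect(C,\gamma) := \textstyle\sum_{f : \prod_i C(i)} \prod_{s,t} \big( f(\alpha(s,t)) = \gamma(s,t)(f \circ t) \big). \]
A section $(f,\beta)$ is \emph{strict} if the two sides are strictly equal and $\beta(s,t) \equiv \refl$.

The usual description of paths in sums and products gives an equivalence
\begin{equation}\label{eq:paths}
\big( (f,\beta) = (f',\beta') \big) \simeq \Sect(C',\gamma'),
\end{equation}
where $C'(i) := (f i = f' i)$ and $\gamma'(s,t)(p) := \beta(s,t) \cdot \ap_{\gamma(s,t)}(\mathrm{funext}(p)) \cdot \beta'(s,t)^{-1}$; compare \cite{ags}.

An \emph{identity system} on a space is a reflexive relation $\approx$ such that each $\sum_y (x \approx y)$ is contractible.
It is equivalent to the path relation by a map that preserves reflexivity up to a path.
Hence we may use any identity system on the spaces $C(i)$ in the definitions of sections and strict sections, and this does not affect the next lemma.

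\begin{lem}\label{lem:strict}
Let $(I',\alpha')$ be an algebra.
Let $\chi$ be a subterminal object, possibly empty, over which there are no positions and $\alpha'$ is an isomorphism from the shapes to $\sum_j I'(j)$.
Then there is an algebra $(I,\alpha)$ with a strict morphism $I \to I'$ such that the following conditions hold:
\begin{enumerate}
\item The map $I \to I'$ is a trivial fibration, and it is an isomorphism over $\chi$.
\item The family $I$ is $n$-small wherever the shapes, the positions, and $I'$ are.
\item After any change of base, every section of a displayed algebra over $I$ is connected by a path to a strict section.
\end{enumerate}
\end{lem}
\begin{proof}
We define a family $W(i')$, for $i' : I'(j)$, as an indexed $W$-type in the topos \cite{gambino-hyland}.
An element of $W(i')$ consists of a truth value $\psi \geq \chi$ and a partial element, defined on $\psi$, of the object
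\[ \big\{ (s,t',w) \bigm| \delta(s) \equiv j,\ \alpha'(s,t') \equiv i',\ w : \textstyle\prod_x W(t' x) \big\}. \]
Over $\chi$, both this object and $W(i')$ are singletons.
So a partial element $(\psi,k)$ of $W(i')$ defined on $\omega$ extends to an element whose truth value is $(\omega \wedge \psi) \vee \chi$.
Thus $W$ is a trivial fibration.
Put $I(j) := \sum_{i'} W(i')$ and $\alpha(s,(t',w)) := (\alpha'(s,t'), (\top,(s,t',w)))$.
The first two conditions hold, and the construction commutes with change of base.

Every displayed algebra $(D,\zeta)$ over $I$ with contractible $D(i)$ has a strict section $g$, which we define by recursion on $W$.
Let $i : I(j)$ have truth value $\psi$.
Over $\psi$ we have $i \equiv \alpha(s,t)$ for specified $s$ and $t$, and $g \circ t$ is already defined.
Let $g(i)$ be the chosen extension of the partial element $\zeta(s,t)(g \circ t)$.
The element $\alpha(s,t)$ has truth value $\top$, so $g$ is strict.

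Now let $(f,\beta)$ be a section of $(C,\gamma)$.
Put $D(i) := \sum_{c : C(i)} (f i = c)$ and
\[ \zeta(s,t)(c,p) := \big( \gamma(s,t)(c),\ \beta(s,t) \cdot \ap_{\gamma(s,t)}(\mathrm{funext}(p)) \big). \]
Let $(f',p)$ be a strict section of $D$.
Then $f'$ is a strict section of $C$, and by \eqref{eq:paths} the component $p$ gives a path from $(f,\beta)$ to $(f',\refl)$.
\end{proof}

\section{The completion of a model}
\label{sec:completion}

In this section we attach a space to every type and relate terms to points of these spaces.
Let $T$ be a standard theory, and let $K$ be a small category with families, not necessarily contextual, with a $T$-structure.
We regard its family $F_0 = (\Tm \to \Ty)$ as a family of discrete spaces in $\E$.

A product over $\Tm(A)$ is computed at an object $\Gamma$ by evaluating at the extended context $\Gamma.A$.
Hence sorts have the same meaning in $\E$ as in presheaves of sets.
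It also follows that such products preserve epimorphisms.
That is, we have \emph{choice}: if $S(x)$ is merely inhabited for all $x : \Tm(A)$, then $\prod_x S(x)$ is merely inhabited.

\subsection{Representable spaces}

For $a : \Tm(A)$, let $\Sg(A,a) := \sum_{b : \Tm(A)} \Tm(\Id(a,b))$.
A space $Z$ is \emph{null} if the diagonal $Z \to Z^{\Sg(A,a)}$ is an equivalence for all $A$ and $a$.
By \cite[Sections~1 and~2]{rss}, null spaces are the modal spaces of a modality $\md$, with unit $\eta$.
A space $W$ is \emph{$\md$-connected} if $\md W$ is contractible, and a map is $\md$-connected if its fibers are.
We use the following properties from the same source:
\begin{itemize}
\item Null spaces are closed under sums, arbitrary products, and path spaces.
\item The $\md$-connected spaces are closed under sums and include every $\Sg(A,a)$.
\item A map $W \to Z$ to a null space is $\md$-connected if and only if the induced map $\md W \to Z$ is an equivalence.
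\item Restriction of sections of a family of null spaces along a $\md$-connected map is an equivalence.
\end{itemize}
Since $\Sg(A,a)$ has a point, all propositions are null.
Hence $\md$-connected spaces are merely inhabited.

For maps $f,g : \Tm(A) \to \Tm(B)$, we write $f \sim g$ if there is a family of terms of $\Id(f x,g x)$.
The map $\Sg(B,y) \to \md\Tm(B)$ that sends $(y',p)$ to $\eta(y')$ is constant, since its codomain is null.
Therefore $f \sim g$ implies $\md f = \md g$.
We call $f$ \emph{invertible} if $\md f$ is an equivalence.

Let $B : \Sg(A,a) \to \Ty$ and let $o := (a,\refl)$.
By Lemma~\ref{lem:based}, we have maps $t_s : \Tm(B(o)) \to \Tm(B(s))$ with $t_o \sim \id$.
In particular, we have transport, $\ap$, inverses, concatenation, and the unit and inverse laws.

\begin{lem}\label{lem:transport}
Every map $t_s$ is invertible.
\end{lem}
\begin{proof}
We first treat transports.
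Elimination of $p$ gives $\tr_{p^{-1}} \circ \tr_p \sim \id$.
Applying this to $p$ and to $p^{-1}$, we see that $\md \tr_{p^{-1}}$ has a section and a retraction.
Hence $\tr_p$ is invertible.

For $s \equiv (b,p)$, define $t'_s$ as the composite
\[ \Tm(B(b,p)) \to \Tm(B(b,p \cdot \refl)) \to \Tm(B(a,p \cdot p^{-1})) \to \Tm(B(o)). \]
The outer maps are transports.
The middle map is $t_{(a,p^{-1})}$ for the family $(c,q) \mapsto B(c,p \cdot q)$ on $\Sg(A,b)$.

For any family and any path $w$ from $q$ to $q'$, elimination of $w$ gives $\tr_w \circ t_{(c,q)} \sim t_{(c,q')}$.
There is a path from $\refl$ to $\refl^{-1}$, so the middle map of $t'_o$ is invertible, and hence so is $t'_o$.
Elimination of $s$ gives $t'_s \circ t_s \sim t'_o \circ t_o$, so $t'_s \circ t_s$ is invertible.
Thus $\md t'_s$ has a section and $\md t_s$ has a retraction.
The latter holds for all families, and in particular for the middle map of $t'_s$.
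So $\md t'_s$ also has a retraction.
Therefore $t'_s$ and $t_s$ are invertible.
\end{proof}

We apply Lemma~\ref{lem:universes} with $\kappa_0$ larger than $K$, $\Ty$, $\Tm$, and $\sum_A \md\Tm(A)$.
Let $\R \subseteq V$ be the space of those $Z$ that are merely equivalent to $\md\Tm(A)$ for some $A$.
We call its elements \emph{representable spaces}; they are null.
Let $\R^n := \R \cap V^n$.
The inclusion $\R^n \to \R$ is an embedding by univalence and a surjection by the choice of $\kappa_0$, so it is an equivalence.

\begin{prop}\label{prop:null}
The space $\R$ is null.
\end{prop}
\begin{proof}
By univalence, the path spaces of $\R$ are spaces of equivalences between null spaces, so they are null.
Hence $\R \to \R^{\Sg(A,a)}$ is an embedding.
Let $Z : \Sg(A,a) \to \R$.
By choice, there merely exist $B : \Sg(A,a) \to \Ty$ and equivalences $Z(s) \simeq \md\Tm(B(s))$.
By Lemma~\ref{lem:transport} and univalence, $Z$ is merely equal to a constant map.
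So the embedding is surjective.
\end{proof}

\subsection{The logical relation}

A relation $R(x,y)$ valued in spaces is \emph{functional} if $\sum_y R(x,y)$ is contractible for all $x$.
It is then equivalent to the graph of a map.
A fiberwise map between functional relations is an equivalence.

For $A : \Ty$ and $Z : \R$, a relation $R : \Tm(A) \to Z \to V$ is \emph{good} if it is functional and $\sum_a R(a,z)$ is $\md$-connected for all $z$.
Let $\Rel(A,Z)$ be the space of good relations.
These are the graphs of $\md$-connected maps, so
\begin{equation}\label{eq:rel}
\Rel(A,Z) \simeq (\md\Tm(A) \simeq Z).
\end{equation}
Let $\Rel^n(A,Z)$ consist of the good relations with values in $V^n$.
The values of a good relation are equivalent to path spaces of $Z$, so the inclusion $\Rel^n(A,Z) \to \Rel(A,Z)$ is an equivalence.

Let $F_1$ be the universal family over $\R$.
In the topos of spans in $\E$, let $F_\bullet$ be the family whose object of types is
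\[ \Ty \longleftarrow \textstyle\sum_{A,Z} \Rel(A,Z) \longrightarrow \R \]
and whose terms over $(A,Z,R)$ form the span $\Tm(A) \leftarrow \sum_{a,z} R(a,z) \to Z$.
The two projections from spans to $\E$ preserve limits and dependent products, and they send $F_\bullet$ to $F_0$ and $F_1$.

A sort $S$ is interpreted in $F_\bullet$ by its interpretations $S_0$ and $S_1$ in $F_0$ and $F_1$, together with a relation $S_R$ between them.
We call elements of $S_R(s_0,s_1)$ \emph{witnesses}, and we call triples $\hat s = (s_0,s_1,s_R)$ \emph{related elements}.
The relation is $\Rel$ for $\Ty$, it is $A_R$ for $\Tm(A)$, and it is componentwise for sums.
For products it is
\[ \big(\textstyle\prod_x S\big)_R(f_0,f_1) = \prod_{\hat x} S_R(\hat x)(f_0 x_0, f_1 x_1). \]
All of these are spaces.
To interpret an operation in $F_\bullet$ over its given interpretation in $F_0$, we must interpret it in $F_1$ and give a witness for all related arguments.

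The following proposition applies to every sort whose operations have been interpreted in this way, and to arbitrary related values of its free variables.

\begin{prop}[Transfer]\label{prop:transfer}
For every sort $S$, the following statements hold:
\begin{enumerate}
\item The space $S_1$ is null.
\item The relation $S_R$ is functional.
\item Every element of $S_1$ is merely related to an element of $S_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $S$.
For $\Ty$, the three statements follow from Proposition~\ref{prop:null}, from \eqref{eq:rel} and univalence, and from the definition of $\R$.
For $\Tm(A)$, they hold because $A_1$ is representable and $A_R$ is good.
They are clear for $1$ and for sums.

Consider $\prod_{x : \Tm(A)} S(x)$.
The first statement is clear.
For the second, fix $f_0$.
By the induction hypothesis, there is $g : \prod_{\hat x} S_1(x_1)$ such that $S_R(\hat x)(f_0 x_0,y) \simeq (g(\hat x) = y)$.
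So the space of all $f_1$ with a witness is the fiber over $g$ of the restriction map
\[ \textstyle\prod_{x_1} S_1(x_1) \to \prod_{\hat x} S_1(x_1). \]
This map is an equivalence, because $\hat x \mapsto x_1$ is $\md$-connected and $S_1$ is null.

For the third statement, fix $f_1$.
For each $\hat x$, the element $f_1 x_1$ is merely related to an element of $S_0(x_0)$.
The map $\hat x \mapsto x_0$ is an equivalence onto $\Tm(A)$.
Hence choice merely gives $f_0$ together with a witness.
\end{proof}

We call the element of $S_1$ related to $s_0$ the \emph{image} of $s_0$ and denote it by $\bar s_0$.
It comes with a witness, and $S_R(s_0,s_1) \simeq (\bar s_0 = s_1)$.
In particular,
\begin{equation}\label{eq:contr}
\text{if $S_1$ is contractible, then so is every $S_R(s_0,s_1)$.}
\end{equation}

\section{Interpretation of the type formers}
\label{sec:formers}

In this section we prove the following proposition.

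\begin{prop}\label{prop:interp}
Let $E \subseteq E'$ be admissible.
Suppose that $F_0$ satisfies $E$, and that it satisfies $E'$ over a subterminal presheaf $u$.
Then there are $T$-structures on $F_1$ and $F_\bullet$, the latter lying over those of $F_0$ and $F_1$, such that $F_1$ satisfies all rules, $F_\bullet$ satisfies $E$, and $F_\bullet$ satisfies $E'$ over $u$.
\end{prop}

We interpret the items one after another.
We maintain the condition that $A_1$ and $A_R$ are $n$-small for every type $A$ of level $n$.
The \emph{extent} of a rule is the subterminal object $1$ if the rule lies in $E$, $u$ if it lies in $E' \setminus E$, and $\varnothing$ otherwise.
We must make each rule hold in $F_1$, and hold for witnesses over its extent.

\subsection{Identity types and inductive types}
\label{sec:inductive}

Consider an inductive type with sorts $P$, $H$, $M$, and $S$, possibly with extra components.
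For identity types, call an element of $H_1$ \emph{universal} if it is an identity system (at the base point, in the based case).
For the other inductive types, call it universal if $S_1(\mu)$ is contractible for all $\mu : M_1$.

When we treat the other inductive types, we already know that $\Id_1$ is an identity system.
So $\R$ is closed under path spaces, and operations such as transport and $\ap$ agree in $F_1$ with those of spaces up to paths.
If a recursive argument has a $\Pi$-type, we also know from subsection~\ref{sec:pi} that $\PI_1$ is the product of spaces and that $\PI_R$ is given by \eqref{eq:pi}.
Thus, apart from extra components, $H_1$ is the space of $\R$-valued algebras for a container.
Its shapes are the elements of the telescopes $\Theta_1$ and its positions are those of the spaces $B_1$, with one position for each recursive argument of the simple form.
Likewise, $M_1$ is the space of $\R$-valued displayed algebras and $S_1$ is the space of sections.

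\begin{lem}\label{lem:universal}
For every $p_1$, the space of universal elements of $H_1(p_1)$ is contractible.
If $\hat p$ is a related parameter and $h_1$ is universal, then $H_R(h_0(p_0),h_1)$ is contractible.
\end{lem}
\begin{proof}
We show that (a) universal elements form a proposition, and (b) for every $\hat p$, the image $\bar h_0$ of $h_0(p_0)$ is universal.
This suffices, since every $p_1$ is merely related to some $p_0$, and $H_R(h_0,h_1) \simeq (\bar h_0 = h_1)$.

For identity types, (a) follows from univalence.
For (b), let $\bar h_0$ have underlying family $I$.
Being an identity system at $a_1$ is a proposition, so we may assume that $a_1$ is related to some $a_0$.
Consider the space of related elements of the telescope $(b, q : \Id(a,b))$.
Its projection to $\Sg(A_0,a_0)$ is an equivalence, and its projection to the null space $\sum_{b_1} I(a_1,b_1)$ is $\md$-connected.
Hence the latter space is equivalent to $\md\Sg(A_0,a_0)$, which is contractible.

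Next consider another inductive type without extra components.
Constant motives show that the space of homomorphisms from a universal algebra to any $\R$-valued algebra is contractible.
So two universal algebras are related by mutually inverse homomorphisms, and they are equal by univalence.
This proves (a).
For (b), every $\mu_1 : M_1(\bar h_0)$ is merely related to some $\mu_0$.
The image of $s_0(p_0,\mu_0)$ then lies in $S_1(\mu_1)$, so this space is merely inhabited.
By \eqref{eq:paths}, its path spaces have the form $S_1(\mu_1')$.
Now Lemma~\ref{lem:whitehead} applies.

For pushouts, let $Q$ be the homotopy pushout of the given spaces.
By its dependent universal property, $H_1$, $M_1$, and $S_1$ are equivalent to the corresponding spaces for the container with shapes $Q$ and no positions.
So the previous argument applies.
For truncations, $S_1(\mu_1)$ is a proposition, and it is merely inhabited as before, which gives (b).
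Two universal elements are propositions that imply each other, which gives (a).
\end{proof}

Let $\hat P^n$ be the subobject of related parameters over which the spaces and relations that interpret the types in $\Delta$, $\Theta$, and $B$ are $n$-small.
Call a section of $H_R$ \emph{bounded} if its relation $I_R$ is $n$-small over $\hat P^n$ for every $n$.

\begin{lem}\label{lem:bounded}
Let $h_1$ be universal.
A bounded section of $H_R(h_0,h_1)$ over a subterminal object extends to a bounded section.
\end{lem}
\begin{proof}
Since $\Rel^n \to \Rel$ is an equivalence, the witnesses with $I_R$ in $\Rel^n$ also form a contractible space.
Using these spaces, we extend successively over $\hat P^0 \subseteq \hat P^1 \subseteq \ldots$.
Then we extend from the union to all related parameters.
\end{proof}

We now interpret the operations in three steps.

\emph{Formation and constructors in $F_1$.}
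Choose a universal element whose family takes values in $\R^0$.
Replace its algebra with the one given by Lemma~\ref{lem:strict} for $\chi = \varnothing$.
The two algebras are connected by a path, by univalence, and we transport the extra components along it.
The result is a universal element $h_1$, which is small as required.

For the unit type and $\Sigma$-types we proceed differently.
Elimination into representable spaces defines the projections and shows that the constructor $\Theta_1 \to I$ of a universal element is an equivalence.
So we can take $I_1 := \Theta_1$ with the identity as the constructor.
This algebra satisfies the conclusion of Lemma~\ref{lem:strict}, by the case $\chi = 1$.

\emph{Their witnesses.}
Apart from extra components, an element of $H_R(h_0,h_1)$ is an algebra for a second container.
Its indices are the triples $(\hat\delta,i_0,i_1)$.
Its shapes are the triples $(\hat\theta,t_0,t_1)$, and such a shape lies over $(c_0(\theta_0,t_0), c_1(\theta_1,t_1))$.
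Its positions are the related elements $\hat x$ of $B$, and such a position lies over $(\app_0(t_0,x_0), t_1 x_1)$.

Let $\chi$ be the extent of the $\eta$-rule, or $\varnothing$ if there is no such rule.
Over $\chi$, the maps $c_0$ and $c_1$ are isomorphisms, so $\Theta_R$ is a functional relation between $\Tm(I_0)$ and $I_1$.
Any element of $H_R$ gives a fiberwise map from it to a good relation, so it is good.
Thus $(\Theta_R,\id)$ is a bounded section of $H_R$ over $\chi$.
Extend it by Lemma~\ref{lem:bounded}, apply Lemma~\ref{lem:strict} to the second container and to $\chi$, and transport the extra components.
This gives a bounded witness $h_R$.

For identity types, the sort $S$ acquires its meaning only at this point.
The space $S_1$ is contractible by the induction principle of the identity system $\Id_1$.
Moreover, \eqref{eq:contr} for the sort $\sum_b \Tm(\Id(a,b))$ shows that
\begin{equation}\label{eq:idsys}
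(r,r') \mapsto \Id_R(r,r')(\refl_0,\refl_1) \text{ is an identity system on } A_R(a_0,a_1),
\end{equation}
with reflexivity $\refl_R$.

\emph{Elimination.}
The space $S_1$ is contractible.
By Lemma~\ref{lem:strict} and transport of the extra components, it has an element $s_1$ whose underlying section $f_1$ is strict.
Thus the computation rule holds in $F_1$.
By \eqref{eq:contr}, the space $S_R(s_0,s_1)$ is contractible.

Let $\varphi$ be the extent of the computation rule.
Over $\varphi$, put
\[ D(i_R) := C_R(i_0,i_1,i_R)(f_0 i_0, f_1 i_1). \]
Evaluate the witness $m_R$ of a method at the arguments $\lambda_0 x.\,f_0(\app_0(t_0,x))$ and $f_1 \circ t_1$.
By \eqref{eq:pi} and admissibility, a witness for these arguments is an element of $\prod_{\hat x} D(t_R\, \hat x)$.
Since $f_0$ and $f_1$ compute strictly, the value of $m_R$ lies in $D(c_R(\hat\theta,\hat t))$.
So $D$ is a displayed algebra over $I_R$.

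Both $\beta_0$ and $\beta_1$ are $\refl$.
Hence, apart from extra components, $S_R(s_0,s_1)$ is the space of sections of $D$ with respect to the identity system \eqref{eq:idsys}.
By Lemma~\ref{lem:strict}, it has an element over $\varphi$ whose underlying section is strict.
We extend this element to the whole base by contractibility and call it $s_R$.
Then the computation rule holds in $F_\bullet$ over $\varphi$.

The $\eta$-rule, if there is one, holds in $F_1$, and in $F_\bullet$ over $\chi$, because the constructor is an isomorphism there.

\subsection{$\Pi$-types}
\label{sec:pi}

This subsection uses only the interpretation of identity types.
Let $H(A,B)$ be the sort of pairs consisting of $Q : \Ty$ and $\app : \Tm(Q) \to \prod_x \Tm(B(x))$.

\begin{lem}\label{lem:pi}
Let $\hat A$ and $\hat B$ be related parameters, and let $(Q,\alpha) : H_1$ be related to $(\PI_0(A_0,B_0),\app_0)$.
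Then $\alpha : Q \to \prod_{z : A_1} B_1(z)$ is an equivalence.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:whitehead} to the fibers of all such maps $\alpha$ at once.
Every $b_1 : \prod_z B_1(z)$ is merely related to some $b_0$.
The pair $(\lambda_0 b_0,\beta_0)$ has sort $\sum_f \prod_x \Tm(\Id(\app(f,x),b(x)))$, and its image gives a point in the fiber over $b_1$.
So the fibers are merely inhabited.

A path space of a fiber is a fiber of $\ap_\alpha : (f = g) \to (\alpha f = \alpha g)$, and hence a fiber of $\happly_1$.
To describe these, we make a construction in $F_0$.
For terms $f$ and $g$ of $\PI(A,B)$, put
\begin{gather*}
Q'(f,g) := \PI(A,\, x.\,\Id(\app(f,x),\app(g,x))), \\
k(p) := \lambda x.\,\happly(p,x), \qquad e(q) := \ext(x.\,\app(q,x)).
\end{gather*}
The operation $\beta$ gives paths from $\app(k(p),x)$ to $\happly(p,x)$.
Composing them with $\epsilon$ and applying $\ext$, we get $k \circ e \sim \id$.

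The family $Q'$, its application map, $k$, $e$, and these two homotopies form an element of a sort over $H$.
Its image consists of $Q'$, $\alpha'$, $k$, and $e$ in $F_1$ such that $k \circ e = \id$ and $\alpha' \circ k = \happly_1$.
The space $\sum_g Q'(f,g)$ is a retract of $\sum_g \Id_1(f,g)$, so it is contractible.
Hence $k$ is a fiberwise equivalence, and the fibers of $\happly_1$ are those of $\alpha'$.

Finally, $f$ and $g$ are merely related to terms in $F_0$.
The witness of the image then shows that $(Q'(f,g),\alpha')$ satisfies the hypothesis of the lemma for the family $x.\,\Id(\app(f,x),\app(g,x))$.
So Lemma~\ref{lem:whitehead} applies.
\end{proof}

All parameters in $F_1$ are merely related to parameters in $F_0$, so $\prod_z B_1(z)$ is representable.
We take it as $\PI_1$, with $\app_1$ and $\lambda_1$ the identity and $\beta_1 := \refl_1$.
Put
\begin{equation}\label{eq:pi}
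\PI_R(f_0,f_1) := \textstyle\prod_{\hat x} B_R(\hat x)(\app_0(f_0,x_0), f_1 x_1),
\end{equation}
and let $\app_R$ be the identity.
This relation is functional by Proposition~\ref{prop:transfer}.
To see that it is good, identify the image of $(\PI_0,\app_0)$ with $(\PI_1,\app_1)$ by Lemma~\ref{lem:pi}.
The witness of this image consists of a good relation and a fiberwise map from it to $\PI_R$, and such a map is an equivalence.
Both $\PI_1$ and $\PI_R$ preserve $n$-smallness.

In $F_1$, the sorts of $(\lambda b,\beta)$ and $(\ext(v),\epsilon)$ are fibers of equivalences.
So $\ext_1$ and $\epsilon_1$ exist, and the spaces of witnesses of both operations are contractible by \eqref{eq:contr}.
Over the extent of the computation rule we have $\app_0(\lambda_0 b_0,x_0) \equiv b_0 x_0$.
There we put $\lambda_R(b_R) := b_R$ and $\beta_R := \refl_R$, and we extend this witness to the whole base.
The $\eta$-rule holds over its extent, since $\lambda_R$ and $\app_R$ are identities there.

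\subsection{Universes and the remaining items}

\emph{Universes.}
Let $(U',\El')$ be the image of $(\U^n,\El^n)$.
We may assume that $U'$ and the values of $\El'$ lie in $\R^0$.
Put
\[ \U_1 := \textstyle\sum_{Z : \R^n} \sum_{a : U'} (\El'(a) \simeq Z), \]
and let $\El_1$ be the first projection.
By univalence, $(\U_1,\El_1) = (U',\El')$.
So we have a witness $(U'_R,\El'_R)$ for $(\U_1,\El_1)$, and we may assume that both of its components take values in $\Rel^0$.
Put
\[ \U_R(a_0,a_1) := \textstyle\sum_{R : \Rel^n(\El_0 a_0,\, \El_1 a_1)} \sum_{r : U'_R(a_0,a_1)} (\El'_R(r) \simeq R), \]
and let $\El_R$ be the first projection.
This relation is equivalent to $U'_R$, so it is good.
By Lemma~\ref{lem:universes}, $\U_1$ and $\U_R$ are $(n+1)$-small, and the values of $\El_1$ and $\El_R$ are $n$-small.

\emph{Codes.}
The image of a code for $D$ assigns to each $\theta_1$ an element $(Z,y)$ of $\U_1$ and some $q : \Eq_1(Z,D_1)$.
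Since $D$ has level $n$, the space $D_1$ lies in $\R^n$.
By univalence, $\sum_{Z : \R^n} \Eq_1(Z,D_1)$ is contractible with center $(D_1,\iota_1)$.
Transporting $y$, we connect the image by a path to a code $(d_1,q_1)$ with $\El_1(d_1) \equiv D_1$ and $q_1 \equiv \iota_1$.
This code satisfies the rule, and it has a witness $w$.

Let $\varphi$ be the extent of the rule.
Over $\varphi$, the witness $w$ assigns to each $\hat\theta$ an element $(R,y)$ of $\U_R(d_0,d_1)$, where $R : \Rel^n(D_0,D_1)$, and an element of $\Eq_R(R,D_R)(\iota_0,\iota_1)$.
Apply \eqref{eq:contr} to the sort $\sum_{A : \Ty} \Eq(A,D)$ and use the equivalence $\Rel^n \simeq \Rel$.
We find that
\[ \textstyle\sum_{R : \Rel^n(D_0,D_1)} \Eq_R(R,D_R)(\iota_0,\iota_1) \]
is contractible, with center $(D_R,\iota_R)$.
So, over $\varphi$, there is a path from $w$ to a witness that satisfies the rule.
This is a section over $\varphi$ of the contractible space $\sum_{w'} (w = w')$.
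An extension of it gives the required witness.

\emph{The contractible type.}
The identity of $\Tm(\mathsf{C}_0)$ is homotopic to a constant map, so $\Tm(\mathsf{C}_0)$ is $\md$-connected.
Hence we may take $\mathsf{C}_1 := 1$, $\mathsf{C}_R := 1$, and $\mathsf{eq}_1 := \refl_1$.
The space of witnesses for $\mathsf{eq}$ is contractible by \eqref{eq:contr}.
We choose $\refl_R$ over the extent of the rule and extend it.

\emph{Axioms.}
A constant of a closed sort is interpreted by its image.
For an axiom of the second kind, $A_1(p_1)$ is a proposition.
It is merely inhabited by Proposition~\ref{prop:transfer}, so it is contractible, and a witness exists by \eqref{eq:contr}.

This completes the proof of Proposition~\ref{prop:interp}. \qed

\section{Morita equivalences}
\label{sec:morita}

In this section we return from families to models and draw the consequences.

\subsection{Proof of the main theorem}
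\label{sec:proof}

\begin{lem}\label{lem:trivfib}
The projections from $\langle F_\bullet \rangle$ to $\langle F_0 \rangle$ and $\langle F_1 \rangle$ are trivial fibrations.
If $u$ is a representable presheaf, then the same holds for the restrictions of these families to $\E/u$.
\end{lem}
\begin{proof}
A context is a global element of a sort $(A_1 : \Ty,\ A_2 : \Tm(A_1) \to \Ty,\ \ldots)$.
Types and terms over it are global elements of sorts $S$ of the form $\prod_{x_1} \cdots \prod_{x_k} \Ty$ and $\prod_{x_1} \cdots \prod_{x_k} \Tm(A)$.
By Proposition~\ref{prop:transfer}, both projections from $\sum_{s_0,s_1} S_R(s_0,s_1)$ are epimorphisms.
Maps from the representable presheaves $1$ and $u$ lift along epimorphisms.
\end{proof}

\begin{cor}
For every model $X$ of $T_E$, there is a span of trivial fibrations $X \leftarrow G \to Y$ of models of $T_E$ in which $Y$ satisfies all rules of $T$.
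\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:interp} with $K = X$ and $u = \varnothing$.
By the Yoneda lemma, $\langle F_0 \rangle \cong X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a cofibrant model of $T_E$, and let $i : X \to N$ be the unit, so that $N$ is the free model of $T_{E'}$ on $X$.
Let $K$ be the collage of $i$.
It contains $X$ and $N$ as disjoint full subcategories.
For $\Gamma$ in $X$ and $\Gamma'$ in $N$, the maps $\Gamma' \to \Gamma$ are the maps $\Gamma' \to i(\Gamma)$ of $N$, and there are no maps $\Gamma \to \Gamma'$.
Types, terms, context extension, and the operations are those of $X$ and $N$.
Restriction along $\Gamma' \to \Gamma$ first applies $i$ and then substitutes.
Since $i$ is a morphism of models, $K$ is a category with families with a $T_E$-structure.

The terminal object of $K$ is the empty context of $X$.
The empty context of $N$ represents a subterminal presheaf $u$, and $\E/u$ is the topos of simplicial presheaves on $N$.
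So $F_0$ satisfies $E'$ over $u$, and the restriction map $\langle F_0 \rangle \to \langle F_0|_u \rangle$ is $i$.

Apply Proposition~\ref{prop:interp}.
Let $G := \langle F_\bullet \rangle$ and $Y := \langle F_1 \rangle$, and let $G'$ and $Y'$ be the corresponding models over $u$.
We get a commutative diagram
\[ \xymatrix{ X \ar[d]_i & G \ar[l]_{\pi_0} \ar[r]^{\pi_1} \ar[d]^\rho & Y \ar[d]^\rho \\
              N & G' \ar[l]^{\pi_0} \ar[r]_{\pi_1} & Y' } \]
whose horizontal maps are trivial fibrations by Lemma~\ref{lem:trivfib}.
The bottom row and the right column consist of models and morphisms of $T_{E'}$.

Since $X$ is cofibrant, $\pi_0$ has a section $\sigma : X \to G$.
The universal property of $N$ gives maps $y : N \to Y$ and $\sigma' : N \to G'$ with $y i = \pi_1 \sigma$ and $\sigma' i = \rho \sigma$.
Its uniqueness part gives $\pi_0 \sigma' = \id$ and $\pi_1 \sigma' = \rho y$.

Let $A$ be a type of $X$ and let $b$ be a term of $i(A)$.
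Lift $y(b)$ along $\pi_1$ to a term $g$ of $\sigma(A)$, and put $a := \pi_0(g)$.
The terms $\rho(g)$ and $\sigma'(b)$ of $G'$ have the same type $\rho\sigma(A)$ and the same image $\rho y(b)$ in $Y'$.
Lifting $\refl$ along $\pi_1$, we get a term of $\Id(\rho(g),\sigma'(b))$.
The map $\pi_0$ sends it to a term of $\Id(i(a),b)$.

Similarly, let $B$ be a type over $i(\Gamma)$.
Lift $y(B)$ to a type $D$ over $\sigma(\Gamma)$, and put $A := \pi_0(D)$.
The types $\rho(D)$ and $\sigma'(B)$ have the same context and the same image in $Y'$.
Lifting the five components of $\iota$ one after another, we get an equivalence between them.
The map $\pi_0$ sends it to an equivalence between $i(A)$ and $B$.
Thus $i$ is a weak equivalence.
\end{proof}

Applying the theorem to the initial model, we obtain conservativity.

\begin{cor}
If a type of $T_E$ is inhabited in $T_{E'}$, then it is inhabited in $T_E$.
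In particular, homotopy type theory with Tarski universes is conservative over its version without judgmental computation rules.
\end{cor}

By \cite[Proposition~2.5]{isaev}, the map $T_E \to T_{E'}$ also induces a Quillen equivalence whenever both theories are semi-model theories.

\subsection{The interval type}

We consider the theory $coe_1 + HPath$ of \cite[Section~2]{isaev-models}.
It has a type $\mathsf{I}$ with terms $\lft$ and $\rgt$.
For a family $D$ over $\mathsf{I}$ and a term $d$ of $D(\lft)$, it has terms $\coe(D,d,i)$ of $D(i)$ with $\coe(D,d,\lft) \equiv d$.
It also has path types $\Id(a,b)$, whose terms correspond bijectively to maps $c : \Tm(\mathsf{I}) \to \Tm(A)$ with $c(\lft) \equiv a$ and $c(\rgt) \equiv b$.
We may add the axiom $\sigma$ of \cite{isaev}, which says that $\coe(D,d,i) \equiv d$ for constant $D$.

The formulas of \cite[Section~2.1]{isaev-models} make path types into based identity types with a propositional computation rule, where $\refl$ is the constant path.
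The terms $\coe(x.\,\Id(\lft,x),\refl,i)$ make $\mathsf{I}$ a contractible type.
Let $T$ be a standard theory whose first two items are based identity types and a contractible type.
Let $E$ be an admissible set that contains no rules of these two items.
Replacing the two items with the theory of the interval, we get a theory $T_E^{\mathsf{I}}$ and a morphism $T_E \to T_E^{\mathsf{I}}$.

\begin{thm}\label{thm:interval}
The morphism $T_E \to T_E^{\mathsf{I}}$ is a Morita equivalence, with or without $\sigma$.
\end{thm}
\begin{proof}
We repeat the proof in subsection~\ref{sec:proof} with $T_E^{\mathsf{I}}$ in place of $T_{E'}$.
It requires a $T_E^{\mathsf{I}}$-structure on $F_1$ and a $T_E$-structure on $F_\bullet$ whose restriction to $u$ comes from a $T_E^{\mathsf{I}}$-structure, all compatible with the projections.
Only the first two items need a new interpretation.

Let $\mathsf{I}_1 := \Omega$ with endpoints $\bot$ and $\top$, and let $\mathsf{I}_R := 1$.
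The space $\Omega$ is contractible and $\Tm(\mathsf{I}_0)$ is $\md$-connected, so this relation is good.
Let $\Id_1(a_1,b_1)$ be the space of maps $\Omega \to A_1$ with these strict endpoints.
It is an identity system, so it is representable and universal.
Sections of $D_1$ with a prescribed value at $\bot$ form a contractible space.
We define $\coe_1$ by taking constant sections over the subobject of constant families and extending.

We now work over $u$.
The two related endpoints give a monomorphism $1 + 1 \to \Tm(\mathsf{I}_0) \times \Omega$.
Let $\Id_R(p_0,p_1)$ be the space of elements of $\prod_{i_0,i_1} A_R(p_0 i_0,p_1 i_1)$ whose values at the endpoints are strictly $a_R$ and $b_R$.
By Proposition~\ref{prop:transfer}, the maps $\Omega \to A_1$ together with a witness relating them to $p_0$ form a contractible space.
Restriction to the endpoints is a fibration from it to another contractible space, and $\sum_{p_1} \Id_R(p_0,p_1)$ is a fiber of this fibration.
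Hence $\Id_R$ is the graph of some $g : \prod_{\hat b,p_0} \Id_1(a_1,b_1)$.

By Lemma~\ref{lem:universal}, there is also a good relation that relates $\refl_0$ to $\refl_1$.
Let it be the graph of $g'$.
The map $(\hat b,p_0) \mapsto (b_1,g'(\hat b,p_0))$ is $\md$-connected and has a contractible codomain.
Since $\Id_1$ is null, it follows that elements of $\prod_{\hat b,p_0} \Id_1(a_1,b_1)$ are determined by their values at $(\hat a,\refl_0)$.
Both $g$ and $g'$ take the value $\refl_1$ there.
So $g = g'$ and $\Id_R$ is good.
This interprets path types in $F_\bullet$ over $u$.

Next, restriction to the left endpoint is a fibration from the witnesses for $\coe_0(D_0,d_0,-)$ and $\coe_1(D_1,d_1,-)$ to the witnesses for $d_0$ and $d_1$.
It is an equivalence, because it is a map of functional relations over the equivalence $\prod_i D_1(i) \to D_1(\bot)$.
We choose $\coe_R$ in its fiber over $d_R$.
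If $\sigma$ is assumed, we first choose the constant witness over the subobject of constant families and then extend.

Finally, we extend $(\Id_R,\refl_R)$ from $u$ to the whole base by Lemma~\ref{lem:bounded}.
We extend the witnesses of $(J,\beta)$ and $\mathsf{eq}$ by \eqref{eq:contr}.
The remaining items are interpreted as in section~\ref{sec:formers}.
\end{proof}

Together with Theorem~\ref{thm:main}, this connects the theory of the interval to the theory of ordinary based identity types and the unit type by a span of Morita equivalences.

\subsection{Counterexamples}

We now show that neither hypothesis on standard theories can be omitted.
The first example is the map $Id_- \to Id$ of \cite{isaev-models}.

\begin{prop}
For the theory that has only unbased identity types, imposing the computation rule is not a Morita equivalence.
\end{prop}
\begin{proof}
Let $X$ be freely generated by a closed type $A$ and a family $x : A \vdash B(x)$.
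The theory has no equations, so the well-formed expressions in these generators, up to renaming, form a model.
It receives a map from $X$.

We claim that if $\Gamma \vdash e : B(t)$ in this model, then $B(t)$ is the type of a variable of $\Gamma$.
We use induction on $e$.
If $e$ is not a variable, then it has the form $J(xyz.\,B(s),\, x.\,d,\, a,a',p)$, where $a$ has some type $A'$ and
\[ \Gamma, x : A' \vdash d : B(s[x/y,\refl(x)/z]). \]
By the induction hypothesis, the type of $d$ is either $A'$ or the type of a variable of $\Gamma$.
In both cases it does not contain $x$.
So $s$ contains none of $x$, $y$, $z$, and the type of $d$ is $B(t)$.
In the second case we are done, and in the first we apply the induction hypothesis to $a$.

Hence the type $B(J(A,\,x.\,x,\,a,a,\refl(a)))$ has no terms in the context $(a : A,\ b : B(a))$ of $X$.
Once the computation rule is imposed, it has the term $b$.
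\end{proof}

\begin{prop}
Consider the theory with based identity types and with $\Pi$-types that satisfy the judgmental computation and $\eta$-rules but lack $\ext$ and $\epsilon$.
Imposing the computation rule of $J$ is not a Morita equivalence.
\end{prop}
\begin{proof}
We construct a model.
A context is a set with a subset of marked elements, and substitutions preserve marked elements.
A type over $\Gamma$ is a $\Gamma$-indexed family of finite pointed sets, each with a subset of marked elements.
A term is a section that is marked over the marked elements of $\Gamma$.
An element of an extended context is marked if both of its components are.

The type formers are defined separately over each element of $\Gamma$, so they commute with substitution.
Let $\PI(A,B)$ consist of all dependent functions, with the pointwise base point.
A function is marked if it preserves marked elements.
Let $\Id(a,b)$ have one element, which is marked if and only if $a$ and $b$ coincide.
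Define $J(C,d,b,p)$ to be $d$ if $a$ and $b$ coincide and $d$ is marked, and to be the base point otherwise.
The first case always applies over marked elements of $\Gamma$.
So $J$ is a term, and the path $\beta$ exists.

Let $X$ be freely generated by a closed type $A$.
For $x : A$, let $j(x)$ be $J(A,x,x,\refl(x))$, with constant motive and method $x$.
The closed type $\Id(\lambda x.\,j(x),\, \lambda x.\,x)$ is inhabited once the computation rule is imposed.
Now interpret $A$ as a two-element set with no marked elements.
Then $j$ is constant, so this type has no closed terms in our model.
Hence it has none in $X$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For standard theories, the choice between judgmental and propositional computation rules does not change the Morita equivalence class.
The proof makes no use of the syntax of the strict theory beyond the universal property of its free models.
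This is why it needs neither confluence nor normalization.

Some of the questions of \cite{isaev} remain open.
We have not compared dependent and non-dependent function types.
We treated judgmental equalities between types only for the decoding of universes, and we did not impose equations between codes, such as those of strict cumulativity.
Theorem~\ref{thm:interval} does not cover heterogeneous path types or the weak univalence axiom of \cite{isaev-models}.
Isaev's result on the unit type allows confluent extensions of the theory of the interval that are not standard, and our theorems do not cover those.

Finally, our argument is classical and uses inaccessible cardinals.
It would be useful to have an explicit translation from the strict theory to the weak one, with a bound on the size of the resulting terms.

\end{document}
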